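# A high-order regularized point particle method for two-way coupled flows, with an error bound against the resolved dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point particle models of two-way coupled flows spread the force of a particle of radius $a$ over a larger length $\sigma$, so that each particle feels its own disturbance. The Exact Regularized Point Particle (ERPP) method and its successors estimate this disturbance, remove it, and insert the undisturbed velocity into a force law. We prove that this strategy has a limit. For heavy spheres with a fixed Stokes time, every force law that uses only the undisturbed flow near the particle makes an error of order $a$ in some smooth flow.

We then give a method that passes this limit. The computed disturbance is kept, and the kernel is chosen so that its radial moments of orders $1,\dots,n-1$ vanish. The drag law is algebraic and has no memory. For any fixed number of separated spheres in a smooth periodic or wall-bounded flow, the particle positions and velocities differ from those of every finite-energy weak solution of the resolved Navier–Stokes problem by $O(a\sigma^n+a^2\log(1/a))$. A symmetric variant also satisfies an exact energy balance for any number of particles. The results are analytical, and no simulations are reported.

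## 1. Introduction

Sprays, dusty gases and clouds carry particles that are much denser than the fluid and much smaller than its smallest eddies. Resolving the flow around each of them is usually too expensive. They are therefore treated as points, whose reaction on the fluid is spread over a length $\sigma$ that the grid can represent. The difficulty is that the computed velocity at a particle then contains a self-induced part, of relative size $a/\sigma$, which spoils the drag.

The ERPP method of Gualtieri, Picano, Sardina and Casciola [1] obtains the spreading kernel from viscous diffusion and subtracts a closed-form self-induced velocity. Its neglected terms are estimated by orders of magnitude. In the settling test of [1], the terminal velocity is in error by about 10% at $2a/\sigma=0.5$, and the error decreases at a rate comparable to that of the uncorrected method.

Later work has extended ERPP to walls [2] and has recovered the undisturbed velocity more accurately. The tools include calibrated and analytical Stokes corrections [3, 4], Oseen solutions [5], an auxiliary disturbance equation [6], discrete Green's functions [7] and convolutions of transient Stokeslets [8]. In all these approaches the recovered velocity is passed to a separate force model, such as that of Maxey and Riley [9]. To our knowledge, none comes with an error bound relative to the resolved nonlinear problem.

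Here we take a different route. The self-induced velocity has a singular Stokes part and a finite remainder. Matched asymptotics traces the history, Oseen and Saffman forces to this remainder [10–13]. The flow solver already computes it, up to a distortion caused by the kernel. We show that a suitable kernel makes the distortion as small as any power of $\sigma$, whatever the smooth carrier flow. With a fixed Stokes time, and in the units of §2.1, the errors in the particle motion compare as follows.

| Model | Error | Statement |
|---|---|---|
| Any local force law, given the exact undisturbed flow | at least $ca$ in some flow | Theorem 2 |
| Constant Stokes correction, positive kernel | of order $a\sigma$ in some flow | Theorem 1, Proposition 3 |
| Present method, any $n$ | at most $C(a\sigma^n+a^2\log(1/a))$ | Theorem 1 |

Several ingredients come from earlier work. Correcting a friction coefficient by the Stokes mobility of the regularized force is an idea of Ahlrichs and Dünweg [14], and a related correction is used in [4]. In the Force Coupling Method [15] the solver generates the unsteady and inertial forces, but the kernel has the size of the particle. Moment conditions and extrapolation in the kernel width are known for regularized Stokeslets and layer potentials [16–18]. Relative energy estimates were applied to inertial spheres in Stokes flow by Höfer and Schubert [19]. The new results are the cancellation of the kernel error for moving particles in an arbitrary smooth Navier–Stokes flow, the bound against the resolved problem, and the lower bounds.

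Section 2 constructs the method and states the main theorem, which is proved in §3. Section 4 gives the lower bounds, and §5 discusses the scope of the results. The longer calculations are in the appendix.

## 2. Methodology

The construction has four steps:

- (i) the resolved problem and the asymptotic regime (§2.1);
- (ii) the local structure of the flow due to a moving point force (§2.2);
- (iii) a regularization that preserves the finite part of this flow (§2.3);
- (iv) the coupled equations and the force law (§2.4).

### 2.1 The resolved two-phase problem

Let $\mathcal D$ be a flat three-torus, or a smooth bounded domain of $\mathbb R^3$ with no-slip walls. The fluid has unit density and viscosity. It carries $N$ homogeneous spheres $B_p(t)$ of radius $a$ and centres $X_p(t)$. Their mass, moment of inertia and density are
$$m=6\pi a\tau,\qquad I_s=\tfrac25ma^2,\qquad \rho_s=\frac{9\tau}{2a^2}.$$
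We fix $N$ and the Stokes time $\tau$, and let $a$ be small. The slip velocity is then of order one, and the particle Reynolds number is of order $a$.

The system is at rest for $t\le0$. It is driven by a body force $f$ on the fluid and by external accelerations $b_p(t)$ of the particles, all smooth and zero for $t\le0$. These data and the initial positions do not depend on $a$. We assume the following.

**(H)** The particle-free Navier–Stokes problem has a smooth solution $U$ up to time $T$. The one-way coupled paths, defined by
$$\tau\ddot X_p^0=U(X^0_p,t)-\dot X^0_p+\tau b_p ,$$
meet neither each other nor the wall for $t\le T$.

Fix $r_0>0$ such that these paths stay at distance at least $10r_0$ from each other, from the wall and from their periodic images. Constants in $\lesssim$ and $O(\cdot)$ may depend on the data, on $N$, $\tau$, $T$ and on the kernel shape, but never on $a$ or $\sigma$. We put $\Lambda=\log(1/a)$ and write $\|\cdot\|_q$ for the spatial $L^q$ norm.

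A solenoidal field $\psi$ vanishing on the wall is *admissible* if $\psi=\psi_p+\omega_p\times(x-X_p)$ in each $B_p$. Let $\rho=1$ in the fluid region $\mathcal F$ and $\rho=\rho_s$ in the spheres. Set
$$(u,\psi)_\rho=\int_{\mathcal D}\rho\,u\cdot\psi,\qquad W(\psi)=\int_{\mathcal F}f\cdot\psi+m\sum_pb_p\cdot\psi_p .$$
A *weak solution* consists of Lipschitz paths $X_p$ and an admissible field $u\in L^\infty_tL^2\cap L^2_tH^1$, with translation velocities $\dot X_p$ and angular velocities $\Omega_p$. For almost every $t$ it satisfies
$$(u,\psi)_\rho(t)=\int_0^t\big[(u,\partial_t\psi+u\cdot\nabla\psi)_\rho-(\nabla u,\nabla\psi)+W(\psi)\big],\tag{1}$$
$$\tfrac12\|u(t)\|_\rho^2+\int_0^t\|\nabla u\|_2^2\le\int_0^tW(u),\tag{2}$$
for all admissible $\psi\in L^\infty_tH^1$ with $\partial_t\psi\in L^2_tL^2$. This is the usual Leray formulation for rigid bodies in a viscous fluid, see [20]. Before any contact, smooth test fields extend to this class by approximation. We consider solutions defined up to $T$ or up to the first contact, and assume no further regularity.

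### 2.2 Flow induced by a moving point force

The linearization about the carrier flow and the steady Stokeslet are
$$\mathcal Lv=\partial_tv+U\cdot\nabla v+v\cdot\nabla U-\Delta v,\qquad G(y)=\frac{I+\hat y\otimes\hat y}{8\pi|y|}.$$

We need a solenoidal cut-off. Choose a smooth radial $\chi$, equal to one near $\{|y|\le2r_0\}$ and supported in $\{|y|<3r_0\}$. For solenoidal $v$ put $\mathcal Cv=\chi v-\mathcal B(\nabla\chi\cdot v)$, where $\mathcal B$ is Bogovskii's right inverse of the divergence on the annulus $2r_0<|y|<3r_0$ [21]. Then $\mathcal Cv$ is solenoidal, equals $v$ for $|y|\le2r_0$, and vanishes for $|y|\ge3r_0$. If $v$ is smooth on the annulus, the cut-off adds to the equations only smooth terms, controlled by the norms of $v$ there.

Let $\mathcal H_d$ be the space of finite sums of functions $|y|^d\,\mathsf Y_l(\hat y)$, where $\mathsf Y_l$ is a spherical harmonic whose degree $l$ has the parity of $d+1$. Its elements are homogeneous of degree $d$ and satisfy
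$$h(-y)=(-1)^{d+1}h(y).\tag{3}$$

Take smooth paths $Z_p(t)$, separated as above by at least $9r_0$, and smooth forces $s_p(t)$ that vanish to infinite order at $t=0$. Both may depend smoothly on a parameter $\lambda$. For $|\xi|\le r_0/2$, let $K(x,t;\xi)$ solve
$$\mathcal LK+\nabla q=\sum_ps_p(t)\,\delta_0(x-Z_p(t)-\xi),\qquad\nabla\cdot K=0,$$
with homogeneous initial and boundary data.

**Lemma 1.** *For every $k$, and all sufficiently large $J$,*
$$K(x,t;\xi)=\sum_p\sum_{j=0}^J(\mathcal CK_{pj})(x-Z_p-\xi,t;\xi)+K^{\rm reg}(x,t;\xi).\tag{4}$$
*Here $K_{p0}=Gs_p$. Each $K_{pj}(\cdot,t;\xi)$ belongs to $\mathcal H_{j-1}$, is independent of $J$, and has coefficients smooth in $(t,\xi,\lambda)$. The remainder is $C^k$ in $(x,t,\xi,\lambda)$.*

The proof is in Appendix A.1. Since $K_{pj}$ vanishes at the origin for $j\ge2$, the quantity
$$\mathcal R_p[Z,s](t)=K^{\rm reg}(Z_p(t),t;0)$$
is independent of $J$ and smooth in $(t,\lambda)$. It is the finite part of the disturbance at particle $p$. It contains the effects of history, convection, walls and the other particles. The method never has to evaluate it.

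From now on, $Z_p$ and $s_p$ denote the following *reference motion*. With $s^0_p=\tau(b_p-\ddot X^0_p)$, let $Z_p$ have the initial data of $X_p^0$ and solve
$$\tau\ddot Z_p=\tau b_p-s_p,\qquad s_p=\dot Z_p-U(Z_p,t)-6\pi a\,\mathcal R_p[X^0,s^0].\tag{5}$$
The pair $(Z,s)$ is smooth in $(t,a)$ and reduces to $(X^0,s^0)$ at $a=0$. Lemma 1 with $\lambda=a$ therefore gives
$$\dot Z_p-s_p=U(Z_p,t)+6\pi a\,\mathcal R_p[Z,s]+O(a^2).\tag{6}$$

### 2.3 Regularization of the force

Let $g$ be smooth, radial, compactly supported and of unit integral, and put $g_\sigma(y)=\sigma^{-3}g(y/\sigma)$. The force is spread with the measure $\mu=g_\sigma\,dy$. The velocity is sampled with a measure $\gamma$. We consider two schemes.

**(P) Pointwise scheme of order $n\ge1$.** Here $\gamma=\delta_0$, and
$$\int g(y)|y|^j\,dy=0,\qquad j=1,\dots,n-1.\tag{7}$$

**(S) Symmetric scheme.** Here $\gamma=\mu$, and
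$$\int g|y|^2=\int g|y|^4=0,\qquad\iint g(y)g(\xi)|y-\xi|\,dy\,d\xi=0.\tag{8}$$

The odd values of $j$ in (7) are essential. They are not implied by the usual vanishing of polynomial moments.

Such kernels are easy to construct. Let $\zeta$ be a smooth radial bump of unit integral, let $\zeta_i(y)=i^{-3}\zeta(y/i)$, and let $H_n=1+\dots+1/n$. The sum $\sum_{i=1}^n(-1)^{i-1}\binom ni i^j$ equals $H_n$ for $j=-1$, one for $j=0$, and zero for $1\le j<n$. Hence both
$$g=\sum_{i=1}^n(-1)^{i-1}\binom ni\zeta_i\qquad\text{and}\qquad g=\sum_{i=1}^{n+1}(-1)^{i-1}\binom{n+1}i(1-iH_{n+1})\,\zeta_i\tag{9}$$
satisfy (7). The second also satisfies $\int g/|y|=0$.

For (S), choose $\zeta$ with Fourier transform $0\le\hat\zeta\le1$, and set
$$\hat g=1-(1-\hat\zeta)^3+\lambda\hat\zeta(1-\hat\zeta)^3 .$$
Then $g$ is a combination of convolution powers of $\zeta$, and $\hat g=1+O(|k|^6)$. This gives the first two conditions in (8). The double integral in (8) equals $(4/\pi)\int_0^\infty(1-\hat g^2)k^{-2}dk$. It is positive at $\lambda=0$ and is a quadratic in $\lambda$ with negative leading coefficient, so it has a root.

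The rigid sphere can be treated alongside these schemes. For it, we let $\mu=\gamma$ be the uniform probability measure on $|y|=a$. We write $\ell=a$ for the sphere and $\ell=\sigma$ for the two schemes. In all three cases put
$$\Phi=6\pi a\,G*\mu,\qquad\beta=a\iint\frac{\gamma(dy)\,\mu(d\xi)}{|y-\xi|}.\tag{10}$$
Isotropy and $\operatorname{tr}G=1/(2\pi|y|)$ give $\int\Phi\,d\gamma=\beta I$. For the two schemes, $\beta$ is a constant multiple of $a/\sigma$. For the sphere, $\beta=1$, and $\Phi$ is the Stokes flow due to translation, extended by $I$ in $|y|\le a$.

Subtracting the steady Stokes part from the regularized disturbance defines
$$w_p=\mathcal C(\Phi s_p),\qquad z(x,t)=6\pi a\int K(x,t;\xi)\,\mu(d\xi)-\sum_pw_p(x-Z_p,t).$$
For $|y|\le r_0$, equation (4) gives
$$z(Z_p+y,t)=6\pi a\int\Big[\sum_{j=1}^JK_{pj}(y-\xi,t;\xi)+K^{\rm reg}(Z_p+y,t;\xi)\Big]\mu(d\xi).\tag{11}$$

**Lemma 2.** *The difference $\int z(Z_p+y,t)\,\gamma(dy)-6\pi a\,\mathcal R_p[Z,s]$ is $O(a\sigma^n)$ for (P), $O(a\sigma^3)$ for (S), and $O(a^2)$ for the sphere.*

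*Proof.* Taylor-expand $K_{pj}$ in its last argument, and $K^{\rm reg}$ in $(y,\xi)$. To any prescribed order, the bracket in (11) becomes $\mathcal R_p$ plus terms homogeneous in $(y,\xi)$, plus a remainder of that order.

The only term of degree zero is $K_{p1}(y-\xi,t;0)$. It is odd by (3), so it integrates to zero. This proves the statement for the sphere.

For (P), we have $y=0$. A homogeneous function of $\xi$ of degree $d$ integrates against $g_\sigma$ to its mean over the unit sphere times $\sigma^d\int g|\xi|^d$. By (7) this vanishes for $1\le d<n$.

For (S), the polynomial terms of degrees one and two integrate to zero by (8). The other terms of degree two are odd under $(y,\xi)\mapsto(-y,-\xi)$, by (3). The remaining terms of degree one have the forms $h_1(y-\xi)$ and $\xi_ih_0(y-\xi)$, with $h_d\in\mathcal H_d$. Since $h_0$ is odd, exchanging $y$ and $\xi$ replaces the second form by $-\frac12(y-\xi)_ih_0(y-\xi)$, which is of the first form. The distribution of $y-\xi$ is radial, so the integral of $h_1(y-\xi)$ is a multiple of the double integral in (8). ∎

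### 2.4 Coupled equations and hydrodynamic force

The proposed model for the fluid velocity $u_\sigma$ and the particle positions $Y_p$ is
$$\begin{aligned}
&\partial_tu_\sigma+u_\sigma\cdot\nabla u_\sigma+\nabla q=\Delta u_\sigma+f-\sum_pD_p\,g_\sigma(x-Y_p),\qquad\nabla\cdot u_\sigma=0,\\
&m\ddot Y_p=D_p+mb_p,\qquad D_p=\frac{6\pi a}{1-\beta}\Big(\int u_\sigma(Y_p+y,t)\,\gamma(dy)-\dot Y_p\Big).
\end{aligned}\tag{12}$$
The initial and boundary data are those of the resolved problem. With the second kernel in (9), $\beta=0$. The force is then the plain Stokes drag, evaluated with the computed velocity at the particle centre.

On the torus, both schemes satisfy the exact momentum balance
$$\frac d{dt}\Big(\int u_\sigma+m\sum_p\dot Y_p\Big)=\int f+m\sum_pb_p .$$
For (S), multiplying the two equations of motion by $u_\sigma$ and $\dot Y_p$ also gives
$$\frac12\frac d{dt}\Big(\|u_\sigma\|_2^2+m\sum_p|\dot Y_p|^2\Big)+\|\nabla u_\sigma\|_2^2+\frac{1-\beta}{6\pi a}\sum_p|D_p|^2=\int f\cdot u_\sigma+m\sum_pb_p\cdot\dot Y_p .$$
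For $\beta<1$, this coupling is dissipative for every number and arrangement of particles.

To state the main result, set
$$\eta=a\sigma^n+a^2\ \text{ for (P)},\qquad\eta=\sigma^6+a^2\ \text{ for (S)},\qquad\varepsilon=\eta+a^2\Lambda .$$
A *strong solution* of (12) is one with $u_\sigma\in C_tH^1\cap L^2_tH^2$.

**Theorem 1.** *Assume (H). There are constants $C,C_0,\sigma_0>0$ such that the following holds whenever $C_0a\le\sigma\le\sigma_0$. The model (12) has a strong solution on $[0,T]$, and the resolved spheres undergo no contact on $[0,T]$. Every strong solution of (12) and every weak solution of the resolved problem satisfy*
$$\operatorname*{ess\,sup}_{t\le T}\sum_p\big(|X_p-Y_p|+|\dot X_p-\dot Y_p|\big)\le C\varepsilon .\tag{13}$$
*Moreover, fix $d_0>0$ and let $\sigma$ be small in terms of $d_0$. Then, for almost every $t$, the $L^2$ norm of $u-u_\sigma$ over the points at distance at least $d_0$ from all $X_p(t)$ is at most $C(d_0)\varepsilon$.*

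In particular, (P) has error $O(a^2\log(1/a))$ with $\sigma=a^{1/n}$ for any $n\ge2$. The scheme (S) has this error with $\sigma=a^{1/3}$.

## 3. Validation against the resolved dynamics

We show that both systems stay close to the reference motion (5). The same approximate flow serves for both.

### 3.1 A composite flow

Let $X_p$ be any Lipschitz paths with $|X_p-Z_p|\le r_0/2$. Put
$$\delta_X=\sum_p|X_p-Z_p|,\qquad\delta=\delta_X+\sum_p|\dot X_p-\dot Z_p|,$$
$$r(x,t)=\ell+\min_p\min\big(|x-X_p|,|x-Z_p|\big).$$
The self-advection of the Stokes disturbance is balanced by
$$c_p=-\mathcal C\big(G*\nabla\cdot(\Phi s_p\otimes\Phi s_p)\big),$$
which is an odd function of $y$ for $|y|\le2r_0$. Define
$$A(x,t)=U+z+\sum_p(w_p+c_p)(x-X_p(t),t).$$
The most singular terms are thus centred on the actual paths.

**Lemma 3.** *For $\ell\ge a$, we have $|A|\lesssim1$, $|\nabla z|\lesssim a/r$ and $|\nabla(A-U)|\lesssim a/r^2$. Furthermore,*
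$$\partial_tA+A\cdot\nabla A-\Delta A+\nabla q=f+6\pi a\sum_ps_p\,\mu(x-X_p)+E_1+E_2,\tag{14}$$
*where*
$$|E_1|\lesssim a(a+\delta)\,r^{-2},\qquad\|E_2\|_{H^{-1}}\lesssim a\ell^{-1/2}\delta .$$
*For (P) and (S), also $\|E_2\|_2\lesssim a\sigma^{-3/2}\delta$.*

The proof is in Appendix A.2.

Write $\langle v\rangle_p=\int v(X_p+y)\,\gamma(dy)$. Sampling $w_p$ gives $\beta s_p$, and sampling $c_p$ gives zero. Since $|\nabla z|\lesssim1$, moving the sampling centre of $U+z$ from $X_p$ to $Z_p$ costs $O(\delta_X)$. The average of $U$ around $Z_p$ differs from $U(Z_p,t)$ by zero for (P), by $O(\sigma^6)$ for (S), and by $O(a^2)$ for the sphere. Lemma 2, equation (6) and $2a\sigma^3\le a^2+\sigma^6$ now give
$$\vartheta_p:=\dot Z_p-\langle A\rangle_p-(1-\beta)s_p=O(\delta_X+\eta),\tag{15}$$
where we set $\eta=a^2$ for the sphere.

### 3.2 Motion of the rigid spheres

**Proposition 1.** *For small $a$, every weak solution is free of contact on $[0,T]$. For almost every $t$ it satisfies $\delta\lesssim a^2\Lambda$ and $\|u-A\|_2\lesssim a^2$.*

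Take $\ell=a$, and work on the maximal interval on which $|X_p-Z_p|\le r_0/2$. The field $A$ must first be made rigid in the spheres. The following lemma is proved in Appendix A.3.

**Lemma 4.** *There is an admissible test field $\tilde u=A+\sum_ph_p(x-X_p,t)$, zero at $t=0$ and with translation velocities $\dot Z_p$, such that*
$$\|h_p\|_2\lesssim a(a+\delta),\qquad\|h_p\|_6\lesssim a^{1/2}.$$
*Put $e=u-\tilde u$ and*
$$Q(\psi)=(\partial_t\tilde u+u\cdot\nabla\tilde u,\psi)_\rho+(\nabla\tilde u,\nabla\psi)-W(\psi).$$
*If $\psi=e$, or if $\psi$ is admissible with all $\omega_p=0$, then*
$$\begin{aligned}|Q(\psi)|\lesssim{}&\|e\|_2\|\psi\|_2+\big(a\Lambda^{2/3}\|e\|_{H^1}+a^{1/2}\delta\big)\|\psi\|_{H^1}\\&+a(a+\delta)\big(\|r^{-2}\psi\|_1+\|\psi\|_3\big)+a(a^2+\delta)\sum_p|\psi_p|.\end{aligned}\tag{16}$$

*Proof of Proposition 1.* The density $\rho$ is transported by $u$. Combining this fact with (1) and (2) gives
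$$\tfrac12\|e(t)\|_\rho^2+\int_0^t\|\nabla e\|_2^2\le-\int_0^tQ(e),\tag{17}$$
$$(e,\psi)_\rho(t)=\int_0^t\big[(e,\partial_t\psi+u\cdot\nabla\psi)_\rho-(\nabla e,\nabla\psi)-Q(\psi)\big].\tag{18}$$

*Step 1: the energy estimate.* Put $\mathcal E=\|e\|_\rho^2+a\sum_p|X_p-Z_p|^2$. The translation velocities of $e$ are $\dot X_p-\dot Z_p$, so $a\delta^2+\|e\|_2^2\lesssim\mathcal E$. Since $r^{-2}$ is bounded in $L^{6/5}$, we have $\|r^{-2}e\|_1+\|e\|_3\lesssim\|e\|_{H^1}$. For small $a$, (16) therefore yields
$$|Q(e)|\le\tfrac12\|\nabla e\|_2^2+C(\mathcal E+a^4).$$
Inequality (17) and Gronwall's lemma give
$$\|e\|_{L^\infty_tL^2}+\|e\|_{L^2_tH^1}\lesssim a^2,\qquad\delta\lesssim a^{3/2}.\tag{19}$$
Hence the interval extends to $T$, there is no contact, and $\|u-A\|_2\lesssim a^2$.

*Step 2: the particle velocities.* For a unit vector $k$, use $\varphi=\mathcal C(\Phi k)(x-X_p)$ in (18). This field equals $k$ in $B_p$ and vanishes in the other spheres. From $|\varphi|\lesssim a/r$ and $|\nabla\varphi|\lesssim a/r^2$ we obtain
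$$\|\varphi\|_2+\|\nabla\varphi\|_{6/5}\lesssim a,\qquad\|\varphi\|_{H^1}\lesssim a^{1/2},\qquad\|\nabla\varphi\|_{3/2}\lesssim a\Lambda^{2/3},\qquad\|r^{-2}\varphi\|_1+\|\varphi\|_3\lesssim a\Lambda .$$
The rigidity of $e$ in $B_p$ and the Stokes equation for $\Phi$ give
$$(e,\varphi)_\rho=m(\dot X_p-\dot Z_p)\cdot k+O(a\|e\|_2),$$
$$(\nabla e,\nabla\varphi)=6\pi a(\dot X_p-\dot Z_p)\cdot k+O(a\|e\|_2).$$
Next, $\partial_t\varphi+u\cdot\nabla\varphi=(u-\dot X_p)\cdot\nabla\varphi$, which vanishes in the spheres. On its support, $|u-\dot X_p|\lesssim1+|h_p|+|e|$. Hölder's inequality gives
$$|(e,\partial_t\varphi+u\cdot\nabla\varphi)_\rho|\lesssim a\|e\|_{H^1}+a\Lambda^{2/3}\|e\|_{H^1}^2 .$$
Finally, (16) gives $|Q(\varphi)|\lesssim a\|e\|_{H^1}+a\delta+a^3\Lambda$.

Insert these bounds in (18), use (19), and divide by $m$. The result is
$$|\dot X_p-\dot Z_p|(t)\lesssim a^2\Lambda+\int_0^t\delta .$$
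Gronwall's lemma completes the proof. ∎

### 3.3 Motion of the point particles

Now construct $A$, $\delta$ and $\langle\cdot\rangle_p$ with $\ell=\sigma$ and $X_p=Y_p$.

**Proposition 2.** *Under the conditions of Theorem 1, strong solutions of (12) exist up to $T$ and satisfy $\delta+\|u_\sigma-A\|_2\lesssim\varepsilon$.*

*Proof.* Agmon's inequality $\|v\|_\infty^2\lesssim\|v\|_{H^1}\|v\|_{H^2}$ shows that the drag is a lower-order term. The usual Galerkin construction [22] therefore gives a local strong solution. It can be continued as long as $u_\sigma$ stays bounded in $L^2_tL^\infty$ and the kernels stay inside $\mathcal D$.

Put $e=u_\sigma-A$ and $\mathcal N(t)=\|e\|_{L^2(0,t;L^\infty)}$. Work on the maximal interval on which $\mathcal N\le1$ and $|Y_p-Z_p|\le r_0/2$. Choose $C_0$ so large that $|\beta|\le\frac12$. Equations (5), (12), (14) and (15) give
$$\tau(1-\beta)(\ddot Y_p-\ddot Z_p)=\langle e\rangle_p-(\dot Y_p-\dot Z_p)-\vartheta_p,\tag{20}$$
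$$\partial_te+u_\sigma\cdot\nabla e+e\cdot\nabla A-\Delta e+\nabla q=-m\sum_p(\ddot Y_p-\ddot Z_p)\,g_\sigma(x-Y_p)-E_1-E_2.\tag{21}$$

Regard the left side of (21) as a linear operator with given coefficients. These satisfy $\|u_\sigma\|_{L^2_tL^\infty}+\|\nabla A\|_{L^\infty_tL^3}\lesssim1$, with a constant independent of $C_0\ge1$. Let $v$ solve this linear problem with a source $F$ and zero initial data. Test with $v$ and with the Stokes operator applied to $v$, and use
$$\|u_\sigma\cdot\nabla v\|_2\le\|u_\sigma\|_\infty\|\nabla v\|_2,\qquad\|v\cdot\nabla A\|_2\lesssim\|v\|_{H^1}.$$
Gronwall's lemma gives
$$\|v\|_{L^\infty_tL^2}+\|v\|_{L^2_tH^1}\lesssim\|F\|_{L^2_tH^{-1}},\qquad\|v\|_{L^2_tH^2}\lesssim\|F\|_{L^2_tL^2}.\tag{22}$$
By Agmon's inequality,
$$\|v\|_{L^2_tL^\infty}\lesssim\|F\|_{L^2_tH^{-1}}^{1/2}\|F\|_{L^2_tL^2}^{1/2}.\tag{23}$$

We apply (23) to the sources in (21) separately.

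- By (15) and (20), $m|\ddot Y_p-\ddot Z_p|\lesssim a(\|e\|_\infty+\delta+\eta)$. The $H^{-1}$ and $L^2$ norms of $g_\sigma$ are $O(\sigma^{-1/2})$ and $O(\sigma^{-3/2})$. This source contributes at most $C(a/\sigma)(\mathcal N+\|\delta\|_{L^2(0,t)}+\eta)$.
- By Lemma 3, $E_2$ contributes at most $C(a/\sigma)\|\delta\|_{L^2(0,t)}$.
- Split $E_1$ over the $O(\Lambda)$ shells $\varrho\le r<2\varrho$, where $\varrho=2^i\sigma$. On each shell its $L^{6/5}$ norm, and hence its $H^{-1}$ norm, is $O(a(a+\delta)\varrho^{1/2})$. Its $L^2$ norm is $O(a(a+\delta)\varrho^{-1/2})$. Each shell thus contributes at most $Ca(a+\|\delta\|_{L^2(0,t)})$.

For large $C_0$, the term $(a/\sigma)\mathcal N$ can be absorbed. We obtain
$$\mathcal N(t)\lesssim a^2\Lambda+\frac a\sigma\,\eta+\|\delta\|_{L^2(0,t)}.\tag{24}$$
Integrating (20) then gives $\delta(t)\lesssim\varepsilon+\|\delta\|_{L^2(0,t)}$. Squaring and applying Gronwall's lemma yields $\delta+\mathcal N\lesssim\varepsilon$. For small $\sigma_0$, the interval therefore extends to $T$. The first estimate in (22) gives $\|e\|_2\lesssim\varepsilon$. ∎

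*Proof of Theorem 1.* Propositions 1 and 2 refer to the same paths $Z_p$, so they imply (13).

At distance at least $d_0$ from the particles, each composite flow equals
$$U+6\pi a\int K(x,t;\xi)\,\mu(d\xi)+O(a^2+a\delta).$$
There $K$ is smooth in $\xi$. Taylor's formula and the moment conditions replace the second term by $6\pi aK(x,t;0)+O(\eta)$. The two composite flows thus differ by $O(\varepsilon)$ in this region. The $L^2$ estimates of the two propositions finish the proof. ∎

## 4. Comparison with existing closures

### 4.1 Force laws based on the undisturbed flow

Consider one particle, whose undisturbed flow is exactly $U$. Fix all data except the carrier flow and the force that drives it.

A *local closure* assigns a path $Y$ to each $U$ and each $a$. We require only that it assign the same path to any flow that coincides with $U$ in the tube $|x-Y(t)|\le r_a$, $0\le t\le T$, where $r_a\to0$ as $a\to0$. The class includes the Maxey–Riley equation. It also includes any drag, lift, wall or history correction built from the undisturbed velocity and its derivatives along the path.

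**Theorem 2.** *There are an acceleration $b$, two smooth carrier flows satisfying (H), and $c>0$ with the following property. For every local closure and all sufficiently small $a$, at least one of the two flows gives*
$$\sup_{t\le T}|X-Y|\ge ca .$$

*Proof.* Take $U^{(0)}=0$, and a small nonzero $b$. Appendix A.4 constructs a smooth solenoidal $U^{(1)}$, compactly supported away from the path $X^0$, such that $\mathcal R^{(1)}[X^0,s^0]\not\equiv\mathcal R^{(0)}[X^0,s^0]$. We drive it by $f=\partial_tU^{(1)}+U^{(1)}\cdot\nabla U^{(1)}-\Delta U^{(1)}$.

Both flows vanish near $X^0$, so they have the same one-way coupled path. By (5), their reference paths satisfy
$$\Big(\tau\frac{d^2}{dt^2}+\frac d{dt}\Big)(Z^{(1)}-Z^{(0)})=6\pi a\big(\mathcal R^{(1)}-\mathcal R^{(0)}\big)[X^0,s^0].$$
Their difference is therefore $a$ times a fixed nonzero function. By Proposition 1, the resolved paths differ by at least $3ca$ at some time, for some $c>0$.

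Suppose the closure has error less than $ca$ for $U^{(0)}$. Then its tube misses the support of $U^{(1)}$ for small $a$. It returns the same path for $U^{(1)}$, and its error for that flow is at least $2ca$. ∎

Theorem 2 concerns the ideal that the methods of [1–8] aim at, namely exact recovery of the undisturbed flow followed by a local force law. It does not analyse the errors of their individual implementations. The model (12) escapes the bound because the computed disturbance carries information about the flow away from the particle.

### 4.2 Constant corrections with positive kernels

With $n=1$ and $g\ge0$, the scheme (P) is a constant Stokes correction of the kind used in [4, 14]. Theorem 1 bounds its error by $C(a\sigma+a^2\Lambda)$. The first term cannot be improved.

**Proposition 3.** *Let $m_1=\int g|y|\ne0$. Take $N=1$, $U=0$ and $b=\lambda b_1$, with $b_1\not\equiv0$ on $[0,T]$ and $\lambda\neq0$ fixed and small. For (P), the left side of (13) is at least $ca\sigma$ whenever $\sigma$ and $a\Lambda/\sigma$ are sufficiently small.*

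*Proof.* For $U=0$, the terms $K_j$ do not depend on $\xi$. Keeping one more term in the proof of Lemma 2 gives
$$\vartheta=-6\pi a\sigma m_1\kappa(t)+O(\delta+a\sigma^2+a^2),$$
where $\kappa$ is the mean of $K_2$ over the unit sphere.

The recursion (25) below reads $-\Delta K_2+\nabla q_2=-G\dot s+\dot Z\cdot\nabla K_1$, and $K_1$ is bilinear in $(\dot Z,s)$. The first source contributes $\mathsf K\dot s$, where $\Delta\mathsf K=G$. This matrix is isotropic with trace $|y|/(4\pi)$. Hence
$$\kappa=\frac{\dot s}{12\pi}+O(|\dot Z|^2|s|).$$
At $a=0$, the first term is linear in $\lambda$ and the second is cubic. Thus $\int_0^t\kappa$ is bounded away from zero at some time $t$, uniformly for small $a$.

Integrating (20) up to that time and using (24) gives
$$a\sigma\lesssim\sup\delta+a\sigma^2+a^2\Lambda .$$
So $\sup\delta\gtrsim a\sigma$. By Proposition 1, the resolved motion is within $O(a^2\Lambda)$ of $Z$, and the claim follows. ∎

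Within the pointwise schemes, a kernel that changes sign is therefore necessary for higher order.

## 5. Final remarks

The model (12) keeps the structure of ERPP, a Navier–Stokes solver with a smooth localized force for each particle. It has no time delay and no history integral. It needs no image system at a wall or reconstruction of the undisturbed flow. Nevertheless, it reproduces the resolved motion up to $O(a^2\log(1/a))$ with a kernel width $a^{1/n}$. It therefore captures every effect of order $a$, including the leading history, convective, wall and interaction corrections.

The scope of the theorem should be kept in mind. The number of particles is fixed, so the mass loading is $O(a)$. An error bound that is uniform at finite mass loading is not proved, although the balance laws of §2.4 hold for every $N$. The particles must stay apart and away from walls, and the motion must start smoothly. The constants depend on the carrier flow and on $n$. Finally, the result concerns the continuous equations (12). The errors of a particular discretization, and the performance in turbulence, remain to be assessed.

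## Appendix

### A.1 Expansion of the point force solution: proof of Lemma 1

Differentiation maps $\mathcal H_d$ into $\mathcal H_{d-1}$, and multiplication by a coordinate maps it into $\mathcal H_{d+1}$. Also,
$$\Delta\big(|y|^{d+2}\mathsf Y_l\big)=[(d+2)(d+3)-l(l+1)]\,|y|^d\mathsf Y_l .$$
For $d\ge-2$, the bracket vanishes only if $l=d+2$, which parity excludes. Thus $\Delta:\mathcal H_{d+2}\to\mathcal H_d$ is bijective.

Given a vector field $F$ with components in $\mathcal H_d$, $d\ge-2$, solve $\Delta^2\Psi=F$ in $\mathcal H_{d+4}$. Put
$$v=-\Delta\Psi+\nabla(\nabla\cdot\Psi),\qquad q=\Delta(\nabla\cdot\Psi).$$
Then $v\in\mathcal H_{d+2}$, $\nabla\cdot v=0$ and $-\Delta v+\nabla q=F$. These identities hold as distributions across the origin, because all the derivatives involved are homogeneous of degree at least $-2$.

By linearity, it suffices to treat one particle. In the variable $y=x-Z-\xi$, we have $\mathcal L=-\Delta+\mathsf B$, where
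$$\mathsf Bv=\partial_tv+\big(U(Z+\xi+y,t)-\dot Z\big)\cdot\nabla v+v\cdot\nabla U(Z+\xi+y,t).$$
Taylor expansion of the coefficients in $y$ gives operators $\mathsf B_i$, $i\ge1$, mapping $\mathcal H_d$ into $\mathcal H_{d+i-2}$. The time derivative belongs to $\mathsf B_2$.

Start from $K_0=Gs\in\mathcal H_{-1}$, and solve successively
$$-\Delta K_j+\nabla q_j=-\sum_{i=1}^j\mathsf B_iK_{j-i},\qquad\nabla\cdot K_j=0.\tag{25}$$
The right side lies in $\mathcal H_{j-3}$, so the construction above gives $K_j\in\mathcal H_{j-1}$. Only finitely many harmonics occur at each step. Their coefficients are smooth in $(t,\xi,\lambda)$ and vanish to infinite order at $t=0$.

Truncate at $J$ and apply $\mathcal C$. The residual is a sum of smooth functions and of smooth multiples of elements of $\mathcal H_d$ with $d\ge J-2$. It is therefore $C^{J-3}$ in all variables, with its derivatives vanishing at $t=0$.

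Define $K^{\rm reg}$ as the solution of the linearized problem that cancels this residual. The energy estimate, applied to derivatives in $(t,\xi,\lambda)$, and elliptic regularity for the Stokes system [21, 22] give $K^{\rm reg}\in C^k$ for large $J$. The fields (4) obtained for different $J$ differ by a finite-energy solution of the homogeneous problem, so they coincide. ∎

### A.2 Residual of the composite flow: proof of Lemma 3

Put $r_\ell=|y|+\ell$. Scaling, and the explicit solution in the case of the sphere, give
$$|\nabla^kw_p|+|\nabla^k\partial_tw_p|\lesssim a\,r_\ell^{-1-k}.\tag{26}$$
This holds for $k=0,1$, and also for $k=2$ when $\mu$ is smooth.

The tensor $\mathsf T=\Phi s_p\otimes\Phi s_p$ satisfies $|\mathsf T|+r_\ell|\nabla\mathsf T|\lesssim a^2r_\ell^{-2}$. Split the convolution defining $c_p(y)$ smoothly at distance about $r_\ell/2$ from $y$. In the near part put one derivative on $\mathsf T$, and in the far part put all derivatives on $G$. This gives
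$$|c_p|+|\partial_tc_p|\lesssim a^2r_\ell^{-1},\qquad|\nabla c_p|+|\nabla\partial_tc_p|\lesssim a^2r_\ell^{-2}.\tag{27}$$

In (11), the terms $K_{pj}$ with $j\ge1$ are bounded, and their gradients are $O(|y-\xi|^{-1})$. Also $\int|y-\xi|^{-1}|\mu|(d\xi)\lesssim r_\ell^{-1}$. Hence
$$|z|\lesssim a,\qquad|\nabla z|\lesssim a/r.\tag{28}$$
The same bounds hold for $(\partial_t+\dot Z_p\cdot\nabla)z$ within distance $r_0$ of $Z_p$. Outside these neighbourhoods, $z$ is $O(a)$ in $C^2$. For the sphere,
$$\int\frac{\mu(d\xi)}{|y-\xi|^2}=\frac1{2a|y|}\log\frac{|y|+a}{\big||y|-a\big|}$$
has $L^2$ norm $O(a^{-1/2})$. Therefore
$$\|\nabla^2z\|_2\lesssim a^{1/2}.\tag{29}$$
The pointwise bounds of Lemma 3 follow from (26)–(28).

For the rest of this proof, $\equiv$ denotes equality up to a gradient. For any path $X_p$,
$$\mathcal L[w_p(x-X_p)]\equiv6\pi as_p\,\mu(x-X_p)+\Gamma_p^X(x-X_p),$$
where
$$\Gamma_p^X(y)=\partial_tw_p+\big(U(X_p+y)-\dot X_p\big)\cdot\nabla w_p+w_p\cdot\nabla U(X_p+y)+k_p(y).$$
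The cut-off term $k_p$ is smooth, is $O(a)$, and does not depend on the path. By the definition of $z$, we have $\mathcal Lz\equiv-\sum_p\Gamma_p^Z(x-Z_p)$. Set
$$E_2=\sum_p\big[\Gamma_p^Z(x-X_p)-\Gamma_p^Z(x-Z_p)\big].$$
By (26), $\|\Gamma_p^Z\|_2\lesssim a\ell^{-1/2}$. For smooth $\mu$, also $\|\nabla\Gamma_p^Z\|_2\lesssim a\sigma^{-3/2}$. The two bounds on $E_2$ follow from the translation inequality $\|v(\cdot+h)-v\|_2\le|h|\,\|\nabla v\|_2$, applied first to a test function and then to $\Gamma_p^Z$.

The remaining terms form $E_1$.

- The differences $\Gamma_p^X-\Gamma_p^Z$ are $O(a\delta r^{-2})$.
- By construction, $-\Delta c_p+w_p\cdot\nabla w_p\equiv O(a^2)$, the error coming from the cut-off.
- The other terms of $\mathcal L[c_p(x-X_p)]$ are $O((1+\delta)a^2r^{-2})$, by (27).
- Every quadratic term in $A-U$ other than $w_p\cdot\nabla w_p$ is $O(a^2r^{-2})$, by (26)–(28). Products of $w_p$ or $c_p$ with terms of a different particle vanish, since the supports are disjoint. ∎

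### A.3 The rigid correction: proof of Lemma 4

**Construction.** In this subsection, $\langle\cdot\rangle$ is the mean over $|y|=a$. For $|y|\le a$ define the solenoidal mismatch
$$M_p(y,t)=\dot Z_p+\tilde\Omega_p\times y-A(X_p+y,t),$$
where $\tilde\Omega_p(0)=0$ and
$$I_s\dot{\tilde\Omega}_p=-12\pi a\langle y\times M_p\rangle=-8\pi a^3\tilde\Omega_p+12\pi a\langle y\times A(X_p+y)\rangle.\tag{30}$$
Inside the sphere, $w_p=s_p$, so $|\nabla A|\lesssim1$ there. Since $I_s$ is a fixed multiple of $a^3$, both $\tilde\Omega_p$ and its derivative are $O(1)$. By (15), $\langle M_p\rangle=\vartheta_p=O(a^2+\delta)$.

Use the scaled norm
$$[M]=a^{-3/2}\|M\|_{L^2(|y|<a)}+a^{-1/2}\|\nabla M\|_{L^2(|y|<a)}.$$
By (5),
$$M_p=U(Z_p)-U(X_p+y)+6\pi a\mathcal R_p[X^0,s^0]+\tilde\Omega_p\times y-z(X_p+y)-c_p(y).$$
The time derivative of $z(X_p+y,t)$ is $(\partial_t+\dot Z_p\cdot\nabla)z+(\dot X_p-\dot Z_p)\cdot\nabla z$. Estimates (27)–(29) therefore give
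$$[M_p]\lesssim a+\delta_X\lesssim1,\qquad[\partial_tM_p]\lesssim a+\delta.\tag{31}$$

Let $\mathcal SM$ equal $M$ in the ball and the decaying Stokes solution with boundary value $M$ outside. Scaling the exterior Stokes estimates for the unit ball [21, Ch. V] gives
$$\|\nabla\mathcal SM\|_2+\|\mathcal SM\|_6\lesssim a^{1/2}[M],\qquad|\nabla^k\mathcal SM|\lesssim[M]\,a|y|^{-1-k}\quad(|y|\ge2a).\tag{32}$$
Set $h_p=\mathcal C\mathcal SM_p$. Then $\tilde u=\dot Z_p+\tilde\Omega_p\times(x-X_p)$ in $B_p$. Estimates (26)–(28), (31) and (32) show that $\tilde u$ is an admissible test field. They give the stated bounds on $h_p$, and also
$$\|\nabla(\tilde u-U)\|_{3/2}\lesssim a\Lambda^{2/3}.\tag{33}$$

**Inertial terms.** The terms added to the left side of (14) by $h_p$, apart from the viscous one, are
$$\partial_th_p+(A-\dot X_p)\cdot\nabla h_p+h_p\cdot\nabla A+h_p\cdot\nabla h_p .$$
We use $|A-\dot X_p|\lesssim1+\delta$, $|\nabla A|\lesssim1/r$ and $(1+\delta)[M_p]\lesssim a+\delta$. For $|y|\ge2a$, the added terms are $O(a(a+\delta)r^{-2})$. On $|y|<2a$, Hölder's inequality and (32) bound their $L^{3/2}$ norm by $Ca(a+\delta)$. They are therefore covered by the third term of (16), as is $E_1$.

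**Viscous term.** The Stokes force density of $\mathcal SM_p$ is supported in the closed ball. Its action on an admissible $\psi$ therefore equals $(\nabla\mathcal SM_p,\nabla\mathcal S\psi)$, where $\mathcal S\psi$ extends the rigid motion $\psi_p+\omega_p\times y$. The force density of $\mathcal S\psi$ is the classical surface traction $\frac3{2a}\psi_p+\frac3a\,\omega_p\times y$. Consequently
$$(\nabla h_p,\nabla\psi)=6\pi a\langle M_p\rangle\cdot\psi_p+12\pi a\langle y\times M_p\rangle\cdot\omega_p+O(a[M_p]\|\psi\|_1),\tag{34}$$
where the last term comes from the cut-off.

**Assembly.** The contribution of the $p$th solid to $(\partial_t\tilde u+u\cdot\nabla\tilde u,\psi)_\rho$ is
$$m\ddot Z_p\cdot\psi_p+I_s\dot{\tilde\Omega}_p\cdot\omega_p+\tfrac12I_s\tilde\Omega_p\cdot(\Omega_p\times\omega_p).$$
The last term vanishes if $\omega_p=0$ or $\omega_p=\Omega_p-\tilde\Omega_p$, which are the two cases required. The second cancels the torque in (34), by (30). The first, together with the work of $b_p$, cancels the surface force $6\pi as_p\cdot\psi_p$ from (14), by (5).

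In the fluid, write $u\cdot\nabla\tilde u=\tilde u\cdot\nabla\tilde u+e\cdot\nabla\tilde u$. By (33),
$$\Big|\int_{\mathcal F}(e\cdot\nabla\tilde u)\cdot\psi\Big|\lesssim\|e\|_2\|\psi\|_2+a\Lambda^{2/3}\|e\|_{H^1}\|\psi\|_{H^1}.$$
To use (14), we extend the integral of $(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u-f)\cdot\psi$ from $\mathcal F$ to $\mathcal D$. In the spheres the first factor is $O(1+\delta)$, which is $O(a(a+\delta)r^{-2})$ because $r\le2a$ there.

The only terms left are $E_2$, which contributes $O(a^{1/2}\delta\|\psi\|_{H^1})$, and $6\pi a\langle M_p\rangle\cdot\psi_p$, which is $O(a(a^2+\delta)|\psi_p|)$. This proves (16). ∎

### A.4 Dependence of the finite part on the distant flow

Let $K^0$ be the field of Lemma 1 for $U=0$, $\xi=0$ and the pair $(X^0,s^0)$. Let $V$ be smooth, solenoidal and compactly supported in $\mathcal D\times(0,T)$, away from the path.

For the carrier flow $\lambda V$, the singular terms in (4) are unchanged. The corresponding field is $K^0+\lambda v^\lambda$, where $v^\lambda$ solves the linearized problem with the smooth source $-V\cdot\nabla K^0-K^0\cdot\nabla V$. The finite part therefore changes by $\lambda v^\lambda(X^0(t),t)$, and $v^\lambda$ depends continuously on $\lambda$. It suffices to choose $V$ so that $v^0$ does not vanish identically along the path.

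Choose $t_0\in(0,T)$ with $s^0(t_0)\ne0$, and $\alpha\in C_c^\infty(0,T)$ with $\alpha(t_0)=1$. Let $K^*$ solve the backward Stokes problem with force $\alpha s^0\delta_0(x-X^0)$ and zero data at $T$. Duality and integration by parts give
$$\int_0^T\alpha\,s^0\cdot v^0(X^0(t),t)\,dt=\int_0^T\!\!\int_{\mathcal D}V\cdot\Theta,\qquad\Theta=\big(\nabla K^*+(\nabla K^*)^{\mathsf T}\big)K^0 .$$

Lemma 1 also applies to $K^*$, after reversing time. At $t_0$, both fields have the leading term $Gs^0$. In spherical coordinates about $X^0(t_0)$, with polar axis along $s^0$,
$$\Theta=-\frac{|s^0|^2}{32\pi^2|y|^3}\big(4\cos^2\theta\,e_r+\sin\theta\cos\theta\,e_\theta\big)+O(|y|^{-2}).$$
The expansion can be differentiated, by (4). Hence
$$\nabla\times\Theta=-\frac{3|s^0|^2}{16\pi^2|y|^4}\sin\theta\cos\theta\,e_\phi+O(|y|^{-3}).$$
This is nonzero at some point off the path. Take $V$ to be the curl of a smooth bump supported near that point and near $t_0$, directed along the value of $\nabla\times\Theta$ there. Then $\iint V\cdot\Theta\ne0$. The flow $U^{(1)}=\lambda V$, with $\lambda\ne0$ small and fixed, has the property used in Theorem 2. ∎
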